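\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{example*}{Example}
\newtheorem{remark}{Remark}
\newenvironment{assumption}[2]{\par\medskip\noindent\textbf{Assumption #1.} (#2)\ \itshape}{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title{\textsc{Non-Classical Measurement Errors and Discrete Instruments: Estimation and Sharp Limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
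\maketitle

\begin{abstract}
We study Errors-In-Variables (EIV) in nonlinear models when the distribution of the measurement error may depend on the true regressor in any way, subject to a zero conditional mean. Let $\tau$ be the size of the error. We show that an instrument with $K$ values determines weighted averages of a smooth nonparametric regression up to order $\tau^{K+1}$. This order is exact: we construct observationally equivalent models that are this far apart. Thus a discrete instrument does not deliver point identification, but each additional value removes one order of the EIV bias. For GMM models, we turn $K$ conditional moment restrictions into proxies for the first $K$ powers of each observation's error. The resulting estimator is $\sqrt n$-consistent and asymptotically normal when $\tau^{K+1}=o(n^{-1/2})$, the range previously obtained for classical errors, and it allows discontinuous moment functions. In general no estimator tolerates errors of larger order. With two or more mismeasured regressors, no instrument lowers the order of the bias in a nonparametric regression with curved level sets.
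\end{abstract}

\newpage

\section{Introduction}

Validation studies regularly find that the error in a survey report is related to the quantity being reported (Bound, Brown, and Mathiowetz, 2001). Most methods for Errors-In-Variables (EIV) in nonlinear models nevertheless take the error to be classical, that is, independent of the true value. The leading general method that does not, due to Hu and Schennach (2008), requires an instrument that is complete for the true regressor. An instrument with finitely many values cannot be complete for a continuous regressor, and many instruments in applied work have only a few values.

This paper determines how much such an instrument can achieve, and how to achieve it. The data are a random sample $\{X_i,S_i\}_{i=1}^n$, where $S_i$ is correctly measured and
\[
X_i=X_i^*+\eps_i .
\]
We assume that $X_i$ is independent of $S_i$ given the unobserved $X_i^*$, that $\E[\eps_i|X_i^*]=0$, and that $\eps_i$ has size at most $\tau$. The conditional distribution of $\eps_i$ is otherwise unrestricted. The model consists of the \emph{original} moment conditions and of $K$ conditional restrictions:
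\begin{equation}\label{eq:model}
\E[g(X_i^*,S_i,\theta_0)]=0,\qquad \E[u(X_i^*,S_i,\theta_0)\,|\,X_i^*]=0,\qquad u\in\R^K .
\end{equation}

\begin{example*}[Nonlinear Regression, NLR]
Let $S_i=(Y_i,W_i,Z_i)$ collect an outcome, covariates, and an instrument, with $\E[Y_i|X_i^*,W_i,Z_i]=\rho(X_i^*,W_i,\theta_0)$. Then $g$ can be a weighted least squares score, and
\[
u(x,S_i,\theta)=\big(Y_i-\rho(x,W_i,\theta)\big)\varphi(Z_i,W_i)
\]
for a vector $\varphi$ of $K$ functions. If $Z_i$ has $K$ values, $\varphi$ can consist of a constant and $K-1$ dummies. For the $q$-th quantile regression, replace the residual by $\ind\{Y_i\le\rho(x,W_i,\theta)\}-q$. \hfill$\blacksquare$
\end{example*}

A naive estimator, which treats $X_i$ as $X_i^*$, has bias of order $\tau^2$. We obtain three results on how far this can be reduced.

First, we find the exact value of a discrete instrument. Let the regression function $\rho$ be smooth but otherwise unknown, and let the instrument have $K$ values. Under a rank condition on one interval, the identified set for any smooth weighted average of $\rho$ on that interval has width $O(\tau^{K+1})$ (Theorem~\ref{thm:upper}). Conversely, at every such design, if the conditional distributions overlap, another model generates \emph{exactly} the same observed distribution and has a weighted average that differs by $c\tau^{K+1}$ or more (Theorem~\ref{thm:lower}). This happens even when the true errors are classical. The minimax rate of estimation is therefore
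\[
n^{-1/2}+\tau^{K+1}.
\]

Second, we construct an estimator for the general model~\eqref{eq:model}. It is $\sqrt n$-consistent and asymptotically normal and unbiased when $\tau=o(n^{-1/(2K+2)})$, and the usual GMM standard errors are valid (Theorem~\ref{thm:normal}). Evdokimov and Zeleneev (2026) obtain this range for classical errors and differentiable moment functions. We show that, given $K$ conditional restrictions, both requirements can be dropped without shrinking the range. In a regression on $X_i^*$, the identification conditions are primitive.

Third, these gains are special to a single mismeasured regressor. Suppose that there are two or more, and that a level set of the nonparametric regression function is curved. Then the identified set has width of order at least $\tau^2$, however rich the instrument is (Theorem~\ref{thm:multi}).

The positive results have a common source. When $u$ is evaluated at $X_i$ instead of $X_i^*$, its conditional mean is, up to order $K+1$, a linear combination of $\eps_i,\dots,\eps_i^K$. Inverting this relation gives a proxy for each of these powers, observation by observation. The proxies can stand in for the powers of $\eps_i$ in any Taylor expansion, so the error distribution is never modeled or estimated. The negative results use a finite difference of the next order, which the restrictions cannot detect. We move this difference from the distribution of $X_i$ to the distribution of $S_i$, leaving their joint distribution unchanged.

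The generality has costs. The estimator uses a series regression, although the dimension of this regression does not grow with the number of covariates. The conditional expectations must have many derivatives, and the constants in our bounds depend on $K$. The paper is theoretical, and we do not study finite sample performance.

\smallskip
\noindent\textbf{Related Literature} Amemiya (1985) showed that the nonlinear instrumental variable estimator does not remove the EIV bias. Hausman, Ichimura, Newey, and Powell (1991), Newey (2001), and Schennach (2007) obtain consistency using a first stage with an additive independent disturbance. Hu and Schennach (2008) allow non-classical errors of any size, under injectivity conditions on both the instrument and the measurement. We use the same kind of conditional independence and centering assumptions, and neither injectivity condition.

Small-error expansions were developed by Wolter and Fuller (1982) and Chesher (1991), among others. Our starting point is the Measurement Error Robust Moments (MERM) estimator of Evdokimov and Zeleneev (2026). From it we take the expansion of order $K$ and the idea of recursively correcting the correction terms. MERM estimates finitely many moments of a classical error; earlier versions of that paper also allowed parametrically specified conditional moments.

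The closest result is in Evdokimov and Zeleneev (2024). For errors with zero conditional mean and a smooth conditional density, they use two instrument values to recover a nonparametric regression pointwise up to $O(\tau^3)$, or up to $O(\tau^4)$ if the conditional third moment vanishes. Our formula for $K=2$ is an observation-level version of their formula for the conditional error variance. To our knowledge, the results for general $K$, the $\sqrt n$ theory with an unrestricted error distribution, and the lower bounds are new.

Buzas (1997) constructs instrumental variable scores that tolerate heteroskedastic symmetric errors in a special family of regressions. Canceling Taylor terms by adding mean-zero functions also underlies higher-order Neyman orthogonality (Mackey, Syrgkanis, and Zadik, 2018; Bonhomme, Jochmans, and Weidner, 2024).

\smallskip
\noindent\textbf{Organization of the paper} Section~\ref{sec:framework} develops the proxies and the estimator. Section~\ref{sec:limits} gives the matching bounds on the identified set. Section~\ref{sec:ext} treats continuous instruments and outcomes, and multiple mismeasured variables. Regularity conditions and proofs are in the appendices.

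\section{Non-Classical Measurement Errors Framework}\label{sec:framework}

Until Section~\ref{sec:multi}, $X^*$ is a scalar. We drop the index $i$ when it is not needed. Transposes are denoted by $\top$, and $\norm{\phi}_{C^k}$ is the largest supremum norm of the derivatives of $\phi$ up to order $k$.

Fix an integer $K\ge1$, a constant $B$, a compact interval $I$, and a compact interval $I^+$ whose interior contains $I$. Rank and smoothness conditions are imposed only on these intervals. The support of $X^*$ can be unbounded.

\begin{assumption}{NCME}{Non-Classical Measurement Error}
$X$ and $S$ are independent given $X^*$, and $\E[\eps|X^*]=0$.
\end{assumption}

\begin{assumption}{MME}{Moderate Measurement Error}
$\E|\eps|^{K+1}\le\tau^{K+1}$.
\end{assumption}

The error can be heteroskedastic, skewed, or discrete, and its distribution need not vary continuously with $X^*$. The zero mean fixes the units of $X^*$. If $\E[X|X^*]$ is only strictly increasing in $X^*$, the assumption holds after $X^*$ is relabeled as $\E[X|X^*]$ (Evdokimov and Zeleneev, 2024).

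\subsection{Special Case: Binary Instrument}

Suppose that $\E[Y|X^*,Z]=\rho(X^*)$ with $Z\in\{0,1\}$, and let $\pi(t)\equiv\pr(Z=1|X^*=t)$. Both $Y-\rho(X)$ and $Z-\pi(X)$ are contaminated by the same error, and their product reveals its square:
\begin{align*}
\E\big[(Y-\rho(X))(Z-\pi(X))\,\big|\,X,X^*\big]&=(\rho(X^*)-\rho(X))(\pi(X^*)-\pi(X))\\
&=\rho'(X)\pi'(X)\eps^2+O(|\eps|^3).
\end{align*}
Wherever $\rho'\pi'\ne0$, we therefore have a proxy for $\eps^2/2$:
\[
e_2\equiv\frac{(Y-\rho(X))(Z-\pi(X))}{2\rho'(X)\pi'(X)} .
\]

Now take the original moment $g=(Y-\rho(X))a(X)$. Its conditional mean is
\[
-(\rho'a)(X^*)\,\eps-(\rho''a+2\rho'a')(X)\,\eps^2/2+O(|\eps|^3).
\]
The first term has mean zero by Assumption NCME, and the proxy cancels the second. Hence $g+(\rho''a+2\rho'a')(X)\,e_2$ has mean $O(\tau^3)$, whatever the conditional variance of $\eps$ may be. The correction vanishes for $a=|\rho'|^{-1/2}$, which is the weight used by Buzas (1997).

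\subsection{General Case: Expansion of order $K$}

Stack $g$ and $u$ into $h$, and define
\[
H(x,t,\theta)\equiv\E[h(x,S,\theta)\,|\,X^*=t].
\]
Let $G$ and $U$ be the blocks of $H$ that correspond to $g$ and $u$. We omit $\theta$ when it equals $\theta_0$. By~\eqref{eq:model}, $U(x,x)=0$. The next $K$ derivatives in $t$ form the $K\times K$ matrix
\[
V(x)\equiv\big[\partial_tU(x,t),\dots,\partial_t^KU(x,t)\big]_{t=x}.
\]

\begin{assumption}{RANK}{Relevance}
For $x\in I$, $V(x)$ is invertible and $\norm{V(x)^{-1}}\le B$.
\end{assumption}

For $X\in I$, define the \emph{error proxies}
\begin{equation}\label{eq:proxy}
e=(e_1,\dots,e_K)^\top\equiv V(X)^{-1}u(X,S,\theta_0).
\end{equation}
We take $g$ to vanish for $x\notin I$. In a model that is conditional on $X^*$, such as NLR, this is arranged by multiplying $g$ by a smooth weight. Let $c_1\equiv0$ and
\[
c_k(x)\equiv\sum_{j=2}^k(j-1)\binom kj\,\partial_x^j\partial_t^{k-j}G(x,t)\big|_{t=x},\qquad k=2,\dots,K .
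\]
Let $A(x)\equiv[c_1(x),\dots,c_K(x)]V(x)^{-1}$ on $I$, and $A(x)\equiv0$ elsewhere. The \emph{corrected moment function} is
\begin{equation}\label{eq:psi}
\psi(x,s,\theta)\equiv g(x,s,\theta)-A(x)u(x,s,\theta).
\end{equation}

\begin{lemma}\label{lem:proxy}
Under Assumptions NCME, MME, RANK, and A.1 in Appendix~\ref{app:reg}, the following hold with a constant $C$ that does not depend on the error distribution.
\begin{enumerate}[(i)]
\item On the event $X\in I$, $\big|\E[e_k|X,X^*]-(-\eps)^k/k!\big|\le C|\eps|^{K+1}$ for $k=1,\dots,K$.
\item $\norm{\E[\psi(X,S,\theta_0)]}\le C\tau^{K+1}$.
\item For every $x\in I$, on the event $X\in I$,
\[
\Big\Vert\E\Big[h(x,S,\theta_0)-\sum_{k=1}^K\partial_t^kH(x,X)\,e_k\,\Big|\,X,X^*\Big]-H(x,X)\Big\Vert\le C|\eps|^{K+1}.
\]
\end{enumerate}
\end{lemma}

Part (ii) shows that $\psi$ is valid up to order $\tau^{K+1}$. It is not yet feasible, because $A$ depends on $H$, a regression on the unobserved $X^*$. Part (iii) addresses this. After an adjustment by the proxies, a regression on the \emph{observed} $X$ recovers $H$ to the same order. The adjustment itself involves $H$. However, a mistake in it is multiplied by $u$, whose conditional mean is $O(|\eps|)$, so the mistake shrinks under iteration.

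\begin{remark}
All derivatives above fall on the conditional expectation $H$. The functions $g$ and $u$ can be discontinuous, as they are in quantile regression.
\end{remark}

\subsection{The Estimator}

We now let the distribution of $(X^*,X,S)$ depend on $n$, with $\tau=\tau_n\to0$. Put $\delta_n\equiv n^{-1/2}+\tau_n^{K+1}$, and let $\kappa_n$ be a sequence of exact order $\delta_n^{1/(K+1)}$.

Given functions $v_i(x)$, $i=1,\dots,n$, let $\Pi[v]$ be the polynomial $P(x,t)$, of degree at most $J$ in each argument, that minimizes
\[
\sum_{i:X_i\in I}\int_I\norm{v_i(x)-P(x,X_i)}^2dx .
\]
This is a linear least squares problem. Let $\hat\Xi$ be a GMM weighting matrix.

\begin{algorithm}\label{alg}
Start from a preliminary estimator $\hat\theta^{(0)}$, such as the naive one, and from $\hat H^{(0)}\equiv\Pi[h(x,S_i,\hat\theta^{(0)})]$. For $r=0,\dots,2K$:
\begin{enumerate}
\item Compute $\hat V$ and $\hat A$ from $\hat H^{(r)}$. Let $\hat\psi_i(\theta)$ be~\eqref{eq:psi} at $(X_i,S_i)$ with $\hat A$ in place of $A$, and let $\hat\psi(\theta)$ be its sample average.
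\item Let $\hat\Psi$ be the forward-difference Jacobian of $\hat\psi$ at $\hat\theta^{(r)}$ with step $\kappa_n$. Set
\[
\hat\theta^{(r+1)}\equiv\hat\theta^{(r)}-\hat M\hat\psi(\hat\theta^{(r)}),\qquad \hat M\equiv(\hat\Psi^\top\hat\Xi\hat\Psi)^{-1}\hat\Psi^\top\hat\Xi .
\]
\item Compute $\hat e_i\equiv\hat V(X_i)^{-1}u(X_i,S_i,\hat\theta^{(r+1)})$ and set
\[
\hat H^{(r+1)}\equiv\Pi\Big[h(x,S_i,\hat\theta^{(r+1)})-\sum_{k=1}^K\partial_t^k\hat H^{(r)}(x,X_i)\,\hat e_{ik}\Big].
\]
\end{enumerate}
Report $\hat\theta\equiv\hat\theta^{(2K+1)}$ and $\hat\Sigma\equiv\hat M\big(n^{-1}\sum_i\hat\psi_i(\hat\theta)\hat\psi_i(\hat\theta)^\top\big)\hat M^\top$ from the last round.
\end{algorithm}

\begin{assumption}{ID}{Identification}
$\Psi\equiv\nabla_\theta\E[\psi(X^*,S,\theta)]|_{\theta=\theta_0}$ and $\Omega\equiv\operatorname{Var}(\psi(X^*,S,\theta_0))$ have full column rank, with singular values at least $1/B$.
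\end{assumption}

\begin{theorem}[Asymptotic Normality]\label{thm:normal}
Let the observations be i.i.d. Under Assumptions NCME, MME, RANK, ID, and A.1--A.3 in Appendix~\ref{app:reg},
\[
\hat\theta-\theta_0=O_p\big(n^{-1/2}+\tau_n^{K+1}\big).
\]
If $\tau_n=o(n^{-1/(2K+2)})$, then $n^{1/2}\hat\Sigma^{-1/2}(\hat\theta-\theta_0)$ converges in distribution to a standard normal vector.
\end{theorem}

\begin{remark}
In the range covered by the second statement, $\delta_n$ is of order $n^{-1/2}$, so $J$ and $\kappa_n$ can be chosen without knowing $\tau_n$. Estimation of $H$ has no first-order effect on $\hat\theta$, and the sample need not be split.
\end{remark}

\subsection{Model Identification: Matrices $V$ and $\Psi$}\label{sec:ID}

Consider NLR without covariates, and write $\rho(x)\equiv\rho(x,\theta_0)$. Let $D\equiv\varphi(Z)\in\R^K$ have first component equal to one, and let $p(t)\equiv\E[D|X^*=t]$. Then $U(x,t)=(\rho(t)-\rho(x))p(t)$. By Leibniz's rule, column $k$ of $V$ is $k\rho'p^{(k-1)}$ plus a combination of lower derivatives of $p$. Hence
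\begin{equation}\label{eq:detV}
\det V=K!\,(\rho')^K\Wr(p),\qquad V^{-1}p=\iota_1/\rho',
\end{equation}
where $\Wr(p)\equiv\det[p,p',\dots,p^{(K-1)}]$ is the Wronskian and $\iota_1$ is the first unit vector.

Assumption RANK thus asks for one interval on which neither $\rho'$ nor $\Wr(p)$ vanishes. For a binary instrument this is $\rho'\pi'\ne0$. Suppose that $Z$ has $K$ values and that the conditional densities of $X^*$ given $Z$ are analytic and linearly independent. Then $\Wr(p)$ has only isolated zeros, so a suitable interval exists for every smooth nonconstant $\rho$.

Since $c_1=0$, equation~\eqref{eq:detV} gives $Ap=0$. Also, $\nabla_\theta U(x,x)=-p(x)\nabla_\theta\rho(x,\theta_0)$. It follows that
\[
\Psi=\nabla_\theta\E[g(X^*,S,\theta)]\big|_{\theta=\theta_0}.
\]
The Jacobian condition is therefore the one that would be needed without measurement error. Finally, if $g=(y-\rho(x,\theta))a(x)$ and $\operatorname{Var}(Y|X^*,Z)\ge c$, then $Ap=0$ and Jensen's inequality give $\Omega\ge c\,\E[a(X^*)a(X^*)^\top]$.

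\section{Sharp Limits of a Discrete Instrument}\label{sec:limits}

We now ask what \emph{any} method can learn. Keep $D$ and $p$ as in Section~\ref{sec:ID}, let $S=(Y,Z)$, and drop the parametric form of $\rho$:
\begin{equation}\label{eq:NP}
\E\big[(Y-\rho(X^*))D\,\big|\,X^*\big]=0 .
\end{equation}
When $Z$ has $K$ values and $D$ consists of a constant and $K-1$ dummies, \eqref{eq:NP} is equivalent to the exclusion restriction $\E[Y|X^*,Z]=\rho(X^*)$.

A \emph{structure} is a distribution of $(X^*,X,Y,Z)$. Fix an integer $m\ge2(K+1)^2$. Let $\mathcal M(\tau,B)$ be the set of structures that satisfy~\eqref{eq:NP}, Assumptions NCME and MME, and the following conditions, in which $f$ is the density of $X^*$ on $I$:
\begin{equation}\label{eq:class}
\begin{gathered}
\E\big[(1+Y^2)\norm D^2\big|X^*\big]\le B,\qquad \norm\rho_{C^m(I^+)},\ \norm p_{C^m(I^+)},\ \norm f_{C^m(I)}\le B,\\
f,\ |\rho'|,\ |\Wr(p)|\ge1/B\quad\text{on }I .
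\end{gathered}
\end{equation}
We measure the distance between the observable implications of two structures by
\[
\dist(P,\tilde P)\equiv\sup_{\norm\phi_{C^1(I)}\le1}\norm{(\E_P-\E_{\tilde P})\big[\ind_I(X)\phi(X)\,(D^\top,YD^\top)\big]}.
\]
It is zero when the structures generate the same distribution of $(X,Y,Z)$. Objects that belong to $\tilde P$ carry a tilde.

\begin{theorem}[Upper Bound]\label{thm:upper}
Let $P,\tilde P\in\mathcal M(\tau,B)$ and $\delta\equiv\tau^{K+1}+\dist(P,\tilde P)$. For every $w\in C^K(\R)$ that vanishes outside $I$,
\[
\Big|\int w(\tilde\rho-\rho)\Big|+\Big\Vert\int w(\tilde p-p)\Big\Vert\le C\norm w_{C^K}\,\delta .
\]
Moreover, $\sup_I|\tilde\rho-\rho|\le C\delta^{m/(m+K+1)}$. The constant $C$ depends only on $K$, $m$, $B$, $I$, and $I^+$.
\end{theorem}

The functionals $\int w\rho$ include weighted average derivatives, by integration by parts. Their identified sets have width $O(\tau^{K+1})$. For the values $\rho(x)$, the exponent approaches $K+1$ as $m$ grows.

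For the converse, the errors must actually blur $X^*$ on the scale $\tau$. Fix a constant $B_0$.

\begin{assumption}{OV}{Overlap}
For all $t,t'\in I$ with $|t-t'|\le\tau$:
\begin{enumerate}[(i)]
\item $\pr(X\in\cdot\,|X^*=t')\le B_0\,\pr(X\in\cdot\,|X^*=t)$;
\item $\pr(S\in\cdot\,|X^*=t')\le B_0\,\pr(S\in\cdot\,|X^*=t)$.
\end{enumerate}
\end{assumption}

Part (i) holds for classical Laplace or logistic errors with scale proportional to $\tau$, though not for normal or bounded errors. Part (ii) holds, for instance, when $Y$ and $Z$ take finitely many values with conditional probabilities bounded away from zero on $I$.

\begin{theorem}[Lower Bound]\label{thm:lower}
Fix any distribution of $(X^*,Y,Z)$ that satisfies~\eqref{eq:NP}, satisfies~\eqref{eq:class} with $B/2$ in place of $B$, and has $\rho,p,f\in C^\infty(I)$. Fix any nonzero $w\in C^\infty(\R)$ supported in the interior of $I$. There are $c,\tau_0>0$ with the following property.

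Let $0<\tau\le\tau_0$, let Assumptions NCME and OV hold, and let $\E|\eps|^{K+1}\le(\tau/2)^{K+1}$. Then some $\tilde P\in\mathcal M(\tau,B)$ generates the same distribution of $(X,Y,Z)$ and satisfies
\[
\Big|\int w(\tilde\rho-\rho)\Big|\ge c\,\tau^{K+1}.
\]
Its error obeys $\norm{\tilde\eps}_{L^q}\le\frac32\norm\eps_{L^q}+O(\tau^2)$ for every $q\ge1$.
\end{theorem}

The last statement shows that the result does not come from rare large errors. Bounding higher moments of $\eps$ would not improve the exponent.

\begin{remark}
The failure of point identification is not confined to small errors. If Assumption OV holds at one scale, it holds at all smaller scales. The proof then yields an observationally equivalent structure with $\tilde\rho\ne\rho$, whatever the size of $\eps$.
\end{remark}

\begin{corollary}[Optimal Rates]\label{cor}
Let $Z$ have $K$ values, and let $D$ consist of a constant and $K-1$ dummies.
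\begin{enumerate}[(i)]
\item Let $w$ be as in Theorem~\ref{thm:lower}, and let $B$ be large enough. Uniformly over $n\ge1$ and sufficiently small $\tau>0$,
\[
\inf_{\hat L}\ \sup_{P\in\mathcal M(\tau,B)}\E_P\Big|\hat L-\int w\rho\Big|\ \asymp\ n^{-1/2}+\tau^{K+1},
\]
where the infimum is over all estimators.
\item Let $\tau_n\to0$ and $n^{1/2}\tau_n^{K+1}\to\infty$. There are a one-parameter regression model and two sequences of distributions satisfying Assumptions NCME, MME, RANK, ID, A.1, and A.2, such that no estimator is $\sqrt n$-consistent along both.
\end{enumerate}
\end{corollary}

Part (ii) shows that the threshold in Theorem~\ref{thm:normal} cannot be improved over the class of models it covers. Particular models can do better. Linear regression with an instrument, for example, needs no bound on $\tau$.

\section{Extensions}\label{sec:ext}

\subsection{Continuous Instruments and Outcomes}

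Theorems~\ref{thm:normal} and~\ref{thm:upper} do not require $Z$ to be discrete. With a continuous instrument they apply to every $K$ for which the rank and smoothness conditions hold, and they use no completeness condition.

A continuous outcome can play the same role. Suppose that $Z$ is binary and independent of $Y$ given $X^*$. Then
\[
\E\big[(Z-\pi(X^*))\,(1,Y,\dots,Y^{K-1})^\top\,\big|\,X^*\big]=0 .
\]
This is~\eqref{eq:NP} with the roles of $Y$ and $Z$ exchanged, and $\E[Y|X^*]$ is now the second component of $p$. Theorem~\ref{thm:upper} bounds its weighted averages to order $\tau^{K+1}$.

For example, let $Y$ equal $\rho(X^*)$ plus independent noise with finite moments. Then $\E[Y^j|X^*]$ is a monic polynomial of degree $j$ in $\rho(X^*)$, so the Wronskian is a nonzero multiple of $(\rho')^{K(K-1)/2}$. The single condition $\rho'\pi'\ne0$ then gives the rank condition for every $K$.

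\subsection{Multiple Mismeasured Variables}\label{sec:multi}

Now let $X^*\in\R^d$ with $d\ge2$, and let $I$ be a compact box. An error that moves $X^*$ along a level set of $\rho$ does not affect the regression residual, so no instrument can reveal it. If the level set is curved, such an error still displaces the conditional mean of $X$ away from the level set.

\begin{theorem}[Multiple Regressors]\label{thm:multi}
Fix a distribution of $(X^*,Y,Z)$ with $\E[Y|X^*,Z]=\rho(X^*)$, where $Z$ is arbitrary. Let $\rho,f\in C^\infty(I)$ and $f>0$ on $I$. Suppose that, at an interior point $x_0$ and for some vector $v_0$,
\[
\nabla\rho(x_0)\ne0,\qquad v_0^\top\nabla\rho(x_0)=0,\qquad v_0^\top\nabla^2\rho(x_0)v_0\ne0 .
\]
There is a smooth function $\varrho$ with $\varrho(x_0)\ne0$ such that the following holds for all small $\tau$. For every error satisfying Assumptions NCME and OV(i), another structure generates the same distribution of $(X,Y,Z)$, satisfies Assumption NCME and the exclusion restriction, and has
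\[
\tilde\rho=\rho+\tau^2\varrho+O(\tau^3)\quad\text{uniformly on }I .
\]
Moreover, $(\tilde\rho,\tilde f)\to(\rho,f)$ in $C^m(I)$ as $\tau\to0$, and $\norm{\tilde\eps}_{L^q}\le\frac32\norm\eps_{L^q}+O(\tau^2)$ for every $q\ge1$.
\end{theorem}

For a binary outcome, both structures make $Y$ fully independent of $Z$ given the true regressors. This does not conflict with Hu and Schennach (2008), who require distinct values of $X^*$ to induce distinct outcome distributions. The theorem shows what is lost without that requirement: the ambiguity is as large, in order, as the naive bias.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Amemiya, Y. (1985): ``Instrumental Variable Estimator for the Nonlinear Errors-in-Variables Model,'' \emph{Journal of Econometrics}, 28, 273--289.
\item Bonhomme, S., K. Jochmans, and M. Weidner (2024): ``A Neyman-Orthogonalization Approach to the Incidental Parameter Problem,'' working paper.
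\item Bound, J., C. Brown, and N. Mathiowetz (2001): ``Measurement Error in Survey Data,'' \emph{Handbook of Econometrics}, 5, 3705--3843.
\item Buzas, J. S. (1997): ``Instrumental Variable Estimation in Nonlinear Measurement Error Models,'' \emph{Communications in Statistics: Theory and Methods}, 26, 2861--2877.
\item Chernozhukov, V., D. Chetverikov, and K. Kato (2014): ``Gaussian Approximation of Suprema of Empirical Processes,'' \emph{Annals of Statistics}, 42, 1564--1597.
\item Chesher, A. (1991): ``The Effect of Measurement Error,'' \emph{Biometrika}, 78, 451--462.
\item Evdokimov, K. S., and A. Zeleneev (2024): ``Nonparametric Identification and Estimation with Non-Classical Errors-in-Variables,'' arXiv:2403.11309.
\item Evdokimov, K. S., and A. Zeleneev (2026): ``Simple Estimation of Semiparametric Models with Measurement Errors,'' arXiv:2306.14311, first posted in 2023.
\item Hausman, J. A., H. Ichimura, W. K. Newey, and J. L. Powell (1991): ``Identification and Estimation of Polynomial Errors-in-Variables Models,'' \emph{Journal of Econometrics}, 50, 273--295.
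\item Hu, Y., and S. M. Schennach (2008): ``Instrumental Variable Treatment of Nonclassical Measurement Error Models,'' \emph{Econometrica}, 76, 195--216.
\item Mackey, L., V. Syrgkanis, and I. Zadik (2018): ``Orthogonal Machine Learning: Power and Limitations,'' \emph{Proceedings of the 35th International Conference on Machine Learning}.
\item Newey, W. K. (2001): ``Flexible Simulated Moment Estimation of Nonlinear Errors-in-Variables Models,'' \emph{Review of Economics and Statistics}, 83, 616--627.
\item Schennach, S. M. (2007): ``Instrumental Variable Estimation of Nonlinear Errors-in-Variables Models,'' \emph{Econometrica}, 75, 201--239.
\item Timan, A. F. (1963): \emph{Theory of Approximation of Functions of a Real Variable}, Pergamon Press.
\item Wolter, K. M., and W. A. Fuller (1982): ``Estimation of Nonlinear Errors-in-Variables Models,'' \emph{Annals of Statistics}, 10, 539--548.
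\end{list}}

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Regularity Conditions}\label{app:reg}

\textbf{Notation.} We fix versions of all conditional distributions, and conditional statements hold at every value of $X^*$. Positive constants $c$ and $C$ may change from line to line and do not depend on $n$ or $\tau$. Let $\Theta_0$ be the open ball of radius $1/B$ around $\theta_0$.

A class of functions is of \emph{VC type} with envelope $F$ if it is pointwise measurable and, for every finitely supported probability measure $\nu$ and every $\epsilon\in(0,1]$, it can be covered by $(C/\epsilon)^C$ balls in $L^2(\nu)$ of radius $\epsilon\norm F_{L^2(\nu)}$. For vector functions this is required of each component.

\begin{assumption}{A.1}{Moment functions}
Equation~\eqref{eq:model} holds, and:
\begin{enumerate}[(i)]
\item $g(x,s,\theta)=0$ for $x\notin I$, and $X^*$ has a density of at least $1/B$ on $I$;
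\item $\norm{h(x,s,\theta)}\le\bar h(s)$ for $x\in I^+$ and $\theta\in\Theta_0$, where $\bar h\ge1$ and $\E[\bar h(S)^3|X^*]\le B$;
\item $\norm H_{C^2(I^+\times I^+\times\Theta_0)}\le B$, and $\norm{H(\cdot,\cdot,\theta_0)}_{C^m(I^+\times I^+)}\le B$ for an integer $m\ge4(K+1)(K+4)$.
\end{enumerate}
\end{assumption}

\begin{assumption}{A.2}{Complexity and continuity}
\begin{enumerate}[(i)]
\item The functions $(x,s)\mapsto\ind_I(x)h(x,s,\theta)$, $\theta\in\Theta_0$, form a class of VC type with envelope $\bar h$;
\item $\E[\norm{h(x,S,\theta)-h(x',S,\theta')}^2|X^*]\le B(|x-x'|+\norm{\theta-\theta'})$ for $x,x'\in I^+$ and $\theta,\theta'\in\Theta_0$.
\end{enumerate}
\end{assumption}

\begin{assumption}{A.3}{Inputs of the algorithm}
$\hat\theta^{(0)}-\theta_0=O_p(\tau_n+n^{-1/2})$; $\hat\Xi$ converges in probability to a positive definite $\Xi$; and $J\asymp\delta_n^{-a}$ for some $a$ with $1/m\le a\le1/(4(K+1)(K+4))$.
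\end{assumption}

Assumptions A.1 and A.2 concern only the model without measurement error. Assumption A.2 is the usual way to accommodate indicator functions. We have not tried to minimize $m$, and Lemma~\ref{lem:proxy} uses only $m\ge K+2$.

\section{Proof of Lemma~\ref{lem:proxy}}

Suppose that $\phi$ is bounded and has $K+1$ bounded derivatives on $I^+$. For $x\in I$, every $t$, and $0\le k\le K$,
\begin{equation}\label{eq:taylor}
\Big\Vert\phi(t)-\sum_{j=0}^k\phi^{(j)}(x)\frac{(t-x)^j}{j!}\Big\Vert\le C|t-x|^{k+1}.
\end{equation}
For $t\in I^+$ this is Taylor's theorem. For other $t$ it holds because $|t-x|$ is bounded away from zero.

By Assumption NCME, $\E[h(x,S,\theta)|X,X^*]=H(x,X^*,\theta)$, and this remains true with $x=X$. Since $U(x,x)=0$, inequality~\eqref{eq:taylor} gives
\[
U(x,t)=V(x)\big((t-x)^k/k!\big)_{k=1}^K+O(|t-x|^{K+1}).
\]
Multiplying by $V(x)^{-1}$ and setting $(x,t)=(X,X^*)$ proves (i). Part (iii) follows from (i) and from~\eqref{eq:taylor} applied to $H(x,\cdot)$.

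For (ii), let $G_0(t)\equiv G(t,t)$ and $G_1(t)\equiv\partial_xG(x,t)|_{x=t}$. Both vanish outside $I$ and belong to $C^{K+1}(\R)$. Define
\[
R(x,t)\equiv G(x,t)-G_0(t)-(x-t)G_1(t).
\]
For $x\in I$ we have $R(x,x)=0$, and for $1\le k\le K$,
\[
\partial_t^kR(x,t)\big|_{t=x}=\big[\partial_t^k-(\partial_x+\partial_t)^k+k\,\partial_x(\partial_x+\partial_t)^{k-1}\big]G(x,t)\big|_{t=x}=c_k(x),
\]
because $k\binom{k-1}{j-1}=j\binom kj$. For $x\notin I$ we have $G(x,t)=0$, and all derivatives of $G_0$ and $G_1$ vanish at $x$. In both cases,
\[
R(x,t)=\ind_I(x)\sum_{k=1}^Kc_k(x)\frac{(t-x)^k}{k!}+O(|t-x|^{K+1}).
\]
Together with (i), this yields
\[
\E[\psi(X,S,\theta_0)|X,X^*]=G_0(X^*)+\eps\,G_1(X^*)+O(|\eps|^{K+1}).
\]
The first term has mean zero by~\eqref{eq:model}, and the second by Assumption NCME. Assumption MME bounds the third. \hfill Q.E.D.

\section{Proof of Theorem~\ref{thm:normal}}

\textbf{Notation.} We drop the subscript $n$ from $\tau$, $\delta$, and $\kappa$, and write $\E_n$ for sample averages. By Assumption A.3,
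\begin{equation}\label{eq:rates}
\tau+n^{-1/2}\le C\kappa,\qquad \delta\asymp\kappa^{K+1},\qquad J^{2K+8}\le C\kappa^{-1/2},\qquad J^{-m}\le C\delta .
\end{equation}
For data $v=(v_i)_{i\le n}$ define the seminorm
\[
|v|_n\equiv\sup_{\norm\phi_{C^1(I)}\le1}\norm{\E_n[\ind_I(X_i)\phi(X_i)v_i]}.
\]
For any matrix function $\beta$, possibly data-dependent, $|\beta(X)v|_n\le C\norm\beta_{C^1(I)}|v|_n$.

\subsection{Auxiliary Lemmas}

We use the following consequence of Chernozhukov, Chetverikov, and Kato (2014, Corollary 5.1). Let $\mathcal F$ be of VC type with an envelope $F\ge1$ such that $\E F^3\le C$. Then $\sqrt n\,\E\sup_{\phi\in\mathcal F}|(\E_n-\E)\phi|\le C$. If also $\sup_{\phi\in\mathcal F}\E\phi^2\le\sigma^2\le1$, then
\begin{equation}\label{eq:max}
\sqrt n\,\E\sup_{\phi\in\mathcal F}|(\E_n-\E)\phi|\le C\Big(\sigma\sqrt{\log(C/\sigma)}+n^{-1/6}\log(C/\sigma)\Big).
\end{equation}
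The VC type property is preserved under sums, absolute values, multiplication by a fixed bounded function, and fixing the argument $x$.

\begin{lemma}\label{lem:semi}
Let $v(\theta)=v(X,S,\theta)$, $\theta\in\Theta_0$, be such that the functions $\ind_I(X)v(\theta)$ form a class $\mathcal F$ as above. There is a random variable $\zeta$ with $\E\zeta\le Cn^{-1/2}$ such that, for all $\theta\in\Theta_0$,
\[
|v(\theta)|_n\le\E\big[\ind_I(X)\norm{\E[v(\theta)|X,X^*]}\big]+\zeta .
\]
\end{lemma}

\begin{proof}
The first term bounds the population analog of $|v(\theta)|_n$. For $X\in I$,
\begin{equation}\label{eq:FTC}
\phi(X)=\phi(\min I)+\int_I\phi'(y)\ind\{y\le X\}\,dy .
\end{equation}
Let $\zeta(y)\equiv\sup_\theta\norm{(\E_n-\E)[\ind_I(X)\ind\{y\le X\}v(\theta)]}$. By~\eqref{eq:FTC}, the sampling error is at most $\zeta\equiv\zeta(\min I)+\int_I\zeta(y)\,dy$. The maximal inequality gives $\E\zeta(y)\le Cn^{-1/2}$ for each $y$.
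\end{proof}

\begin{lemma}\label{lem:proj}
With probability approaching one, $\Pi$ is uniquely defined and, for all data $v_i(x)$,
\[
\norm{\Pi[v]-H}_{C^{K+1}(I^2)}\le C\kappa^{-1/2}\Big(\delta+\int_I|v(x)-H(x,X)|_n\,dx\Big).
\]
\end{lemma}

\begin{proof}
We argue componentwise and use two classical facts (Timan, 1963). By Markov's inequality for polynomials, each differentiation multiplies the supremum norm on $I^2$ of a polynomial of degree $J$ by at most $CJ^2$. By Jackson's theorem, there are polynomials $P_J$ of degree $J$ with $\norm{H-P_J}_\infty\le CJ^{-m}$. Applying the first fact to $P_{2^{l+1}J}-P_{2^lJ}$ and summing over $l\ge0$ gives
\begin{equation}\label{eq:jackson}
\norm{H-P_J}_{C^{K+1}(I^2)}\le CJ^{2K+2-m}.
\end{equation}

Take a subinterval of $I$ of length $\ell=cJ^{-2}$. It contains $X$ whenever $X^*$ lies in its middle half and $|\eps|\le\ell/4$. Its probability is therefore at least $\ell/(2B)-(4\tau/\ell)^{K+1}$. By~\eqref{eq:rates}, $(4\tau/\ell)^{K+1}+n^{-1/2}=o(\ell)$. The Dvoretzky--Kiefer--Wolfowitz inequality now shows that, with probability approaching one, every such subinterval contains a fraction of at least $\ell/(4B)$ of the sample. We work on this event.

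For small $c$, any polynomial $P$ of degree $J$ satisfies $|P|\ge\norm P_\infty/2$ on a square of side $\ell$ in $I^2$. Hence
\[
\int_I\E_n[\ind_I(X_i)P(x,X_i)^2]\,dx\ge cJ^{-4}\norm P_\infty^2 ,
\]
and $\Pi$ is unique. For $P=\Pi[v]$, the normal equations show that the left side equals
\[
\int_I\E_n[\ind_I(X_i)P(x,X_i)v_i(x)]\,dx\le CJ^2\norm P_\infty\int_I|v(x)|_n\,dx .
\]
Thus $\norm{\Pi[v]}_\infty\le CJ^6\int_I|v(x)|_n\,dx$, and $\norm{\Pi[v]}_{C^{K+1}}\le CJ^{2K+8}\int_I|v(x)|_n\,dx$. Apply this to $v_i(x)-P_J(x,X_i)$, whose projection is $\Pi[v]-P_J$, and use~\eqref{eq:jackson} and~\eqref{eq:rates}.
\end{proof}

Let $\bar\psi^*\equiv\E_n[\psi(X_i^*,S_i,\theta_0)]$. Its summands have mean zero by~\eqref{eq:model}, so $\bar\psi^*=O_p(n^{-1/2})$. Below, $\omega_n$ denotes any term that is $O_p(\tau^{K+1})+o_p(n^{-1/2})$.

\begin{lemma}\label{lem:lin}
For any random $\theta$ with $\norm{\theta-\theta_0}=O_p(\kappa)$, we have $|u(X,S,\theta)|_n=O_p(\kappa)$ and
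\[
\E_n[\psi(X_i,S_i,\theta)]=\bar\psi^*+\Psi(\theta-\theta_0)+O_p(\kappa\norm{\theta-\theta_0})+\omega_n .
\]
\end{lemma}

\begin{proof}
For $X\in I$, $\norm{U(X,X^*,\theta)}\le C(|\eps|+\norm{\theta-\theta_0})$. The first claim follows from Lemma~\ref{lem:semi}.

The function $A$ is $C^1$ on $I$ and vanishes at its endpoints, so it is Lipschitz on $\R$. Outside an event of probability $O(\tau^{K+1})$, either $X$ and $X^*$ both lie in $I^+$, or neither lies in $I$. In the latter case $\psi$ vanishes at both points. For nonrandom $\theta\in\Theta_0$, Assumptions A.1 and A.2(ii) therefore give
\begin{gather}
\E[\psi(X,S,\theta)-\psi(X,S,\theta_0)]=\Psi(\theta-\theta_0)+O\big(\tau\norm{\theta-\theta_0}+\norm{\theta-\theta_0}^2+\tau^{K+1}\big),\label{eq:mean}\\
\E\norm{\psi(X,S,\theta)-\psi(X,S,\theta_0)}^2\le C\norm{\theta-\theta_0},\label{eq:L2a}\\
\E\norm{\psi(X,S,\theta_0)-\psi(X^*,S,\theta_0)}^2\le C\tau .\label{eq:L2b}
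\end{gather}
By~\eqref{eq:L2a} and~\eqref{eq:max}, with $\sigma\to0$ slowly, $(\E_n-\E)[\psi(X,S,\theta)-\psi(X,S,\theta_0)]=o_p(n^{-1/2})$ uniformly on any shrinking neighborhood of $\theta_0$. By~\eqref{eq:L2b}, Chebyshev's inequality, and Lemma~\ref{lem:proxy}(ii), $\E_n[\psi(X_i,S_i,\theta_0)]=\bar\psi^*+\omega_n$. Adding~\eqref{eq:mean} to these two statements proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}

Let $\Delta_r\equiv\Vert\hat\theta^{(r)}-\theta_0\Vert+\Vert\hat H^{(r)}-H\Vert_{C^{K+1}(I^2)}$. We show by induction that
\begin{equation}\label{eq:induct}
\hat\theta^{(r)}-\theta_0=O_p(\kappa),\qquad\Delta_r=O_p(\kappa^{(r+1)/2}),\qquad r=0,\dots,2K .
\end{equation}
For $x,X\in I$, the conditional mean of $h(x,S,\theta)-H(x,X)$ is $O(|\eps|+\norm{\theta-\theta_0})$. Apply Lemma~\ref{lem:semi} for each $x$. The integral over $x$ of the resulting variables $\zeta$ has expectation $O(n^{-1/2})$. Lemma~\ref{lem:proj} then gives~\eqref{eq:induct} for $r=0$. Now suppose that~\eqref{eq:induct} holds at $r$.

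\emph{Step 1: the update of $\theta$.} Let $L(x,t)\equiv[\partial_tH(x,t),\dots,\partial_t^KH(x,t)]V(t)^{-1}$, and let $\hat L$ be its analog based on $\hat H^{(r)}$. Since $\Delta_r=o_p(1)$, Assumption RANK implies that, with probability approaching one, $\hat V$ is invertible on $I$ and
\begin{equation}\label{eq:AL}
\Vert\hat A-A\Vert_{C^1(I)}+\sup_{x\in I}\Vert\hat L(x,\cdot)-L(x,\cdot)\Vert_{C^1(I)}\le C\Delta_r .
\end{equation}
Replacing $A$ by $\hat A$ changes the sample moment by at most $C\Delta_r|u(X,S,\theta)|_n$. By Lemma~\ref{lem:lin}, whenever $\theta-\theta_0=O_p(\kappa)$,
\begin{equation}\label{eq:psihat}
\hat\psi(\theta)=\bar\psi^*+\Psi(\theta-\theta_0)+O_p\big(\kappa\norm{\theta-\theta_0}+\kappa\Delta_r\big)+\omega_n .
\end{equation}
Take differences with step $\kappa$, and note that $\omega_n/\kappa=O_p(\kappa)$. This gives $\hat\Psi=\Psi+O_p(\kappa+\Delta_r)$. Hence $\hat M=M+o_p(1)$, where $M\equiv(\Psi^\top\Xi\Psi)^{-1}\Psi^\top\Xi$ is bounded.

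Since $\hat M\hat\Psi$ is the identity, equation~\eqref{eq:psihat} yields
\[
\hat\theta^{(r+1)}-\theta_0=-\hat M\bar\psi^*+\hat M(\hat\Psi-\Psi)(\hat\theta^{(r)}-\theta_0)+O_p(\kappa\Delta_r)+\omega_n .
\]
The norm of $\hat\theta^{(r)}-\theta_0$ is both $O_p(\kappa)$ and at most $\Delta_r$, so the second term is $O_p(\kappa\Delta_r)$. Therefore
\begin{equation}\label{eq:thetastep}
\hat\theta^{(r+1)}-\theta_0=-M\bar\psi^*+O_p(\kappa\Delta_r)+\omega_n=O_p(\delta+\kappa\Delta_r)=O_p(\kappa).
\end{equation}

\emph{Step 2: the update of $H$.} Put
\[
v(x,\theta)\equiv h(x,S,\theta)-L(x,X)u(X,S,\theta)-H(x,X).
\]
By Lemma~\ref{lem:proxy}(iii) and Assumption A.1, its conditional mean on $X\in I$ is $O(|\eps|^{K+1}+\norm{\theta-\theta_0})$. Lemma~\ref{lem:semi} and~\eqref{eq:thetastep} give
\[
\int_I|v(x,\hat\theta^{(r+1)})|_n\,dx=O_p(\delta+\kappa\Delta_r).
\]
By~\eqref{eq:AL} and Lemma~\ref{lem:lin}, replacing $L$ by $\hat L$ adds $O_p(\kappa\Delta_r)$. Lemma~\ref{lem:proj} now yields
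\[
\Delta_{r+1}=O_p\big(\kappa^{K+1/2}+\kappa^{1/2}\Delta_r\big),
\]
which completes the induction.

\emph{Step 3: conclusion.} We have $\kappa\Delta_{2K}=O_p(\kappa^{K+3/2})=o_p(\delta)$. Hence~\eqref{eq:thetastep} with $r=2K$ reads
\[
\hat\theta-\theta_0=-M\bar\psi^*+O_p(\tau^{K+1})+o_p(n^{-1/2}).
\]
This proves the rate. The matrix $\Sigma\equiv M\Omega M^\top$ has eigenvalues bounded away from zero and infinity, and $\psi$ has bounded third moments. If $\tau^{K+1}=o(n^{-1/2})$, Lyapunov's theorem gives asymptotic normality with $\Sigma$ in place of $\hat\Sigma$.

It remains to show that $\hat\Sigma-\Sigma=o_p(1)$. Let $z_i$ be a component of $\psi(X_i,S_i,\hat\theta)-\psi(X_i,S_i,\theta_0)$. The maximal inequality and~\eqref{eq:L2a} give $\E_n|z_i|=o_p(1)$. Hence $\E_nz_i^2\le(\E_n|z_i|\cdot\E_n|z_i|^3)^{1/2}=o_p(1)$. With~\eqref{eq:L2b} and~\eqref{eq:AL}, this gives
\[
\E_n\Vert\hat\psi_i(\hat\theta)-\psi(X_i^*,S_i,\theta_0)\Vert^2=o_p(1).
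\]
The law of large numbers for the outer products of $\psi(X_i^*,S_i,\theta_0)$ completes the proof. \hfill Q.E.D.

\section{Proof of Theorem~\ref{thm:upper}}

The claims are trivial for $\delta>1$. Let $\delta\le1$ and $\kappa\equiv\delta^{1/(K+1)}$, so that $\max(\tau,\delta)\le\kappa$. Let $\mathcal W$ be the set of $w\in C^K(\R)$ that vanish outside $I$ and have $\norm w_{C^K}\le1$. Define
\[
N\equiv\sup_{w\in\mathcal W}\Big(\Big|\int w(\tilde\rho-\rho)\Big|+\Big\Vert\int w(\tilde p-p)\Big\Vert\Big),\qquad
\Delta\equiv\norm{\tilde\rho-\rho}_{C^K(I)}+\norm{\tilde p-p}_{C^K(I)} .
\]
Both are bounded. We must show that $N\le C\delta$. Expectations are under $P$ unless stated otherwise, and all bounds are uniform over $w\in\mathcal W$.

We use two observations. First, let $\phi_1$ and $\phi_2$ be bounded in $C^1(I)$. Then the expectations of $\ind_I(X)\{\phi_1(X)D+\phi_2(X)YD\}$ under $P$ and $\tilde P$ differ by $O(\delta)$. This also covers functions of $X$ alone, because the first component of $D$ is one.

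Second, for $v\in C^1(I)$, the function $wv$, extended by zero, is Lipschitz on $\R$. Hence
\begin{equation}\label{eq:switch}
\E[(wv)(X)]=\int wvf+O(\tau\norm v_{C^1(I)}).
\end{equation}
The factor $f$ can be removed by replacing $w$ with $w/f$, which is a bounded multiple of an element of $\mathcal W$.

\emph{Step 1: interpolation.} For $j\le K$, choose a smooth $\chi_j$ supported in $(0,1)$ with $\int\chi_j(y)y^l\,dy=j!\,\ind\{l=j\}$ for $0\le l<m$. Let $v$ be a component of $\tilde\rho-\rho$ or $\tilde p-p$. If $[x,x+b]\subset I$, Taylor's theorem gives
\[
v^{(j)}(x)=\int b^{-j-1}\chi_j\Big(\frac{t-x}b\Big)v(t)\,dt+O(b^{m-j})=O\big(Nb^{-K-1-j}+b^{m-j}\big).
\]
Reflecting the kernel when necessary, we obtain this for all $x\in I$ and $b\le|I|/2$. Take $b=cN^{1/(m+K+1)}$, or let $b\to0$ if $N=0$. Then
\begin{equation}\label{eq:interp}
\sup_I|\tilde\rho-\rho|\le CN^{m/(m+K+1)},\qquad\Delta\le CN^\beta,\qquad\beta\equiv\frac{m-K}{m+K+1}.
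\end{equation}

\emph{Step 2: a crude bound.} By~\eqref{eq:taylor} with $k=0$, $\E[w(X)(Y-\rho(X))]$ and $\E[w(X)(D-p(X))]$ are $O(\tau)$. The same holds under $\tilde P$ with $\tilde\rho$ and $\tilde p$. Transfer the latter bounds to $P$, subtract, and use~\eqref{eq:switch}. This gives $N\le C\kappa$, and so $\tau+\Delta\le C\kappa^\beta$.

\emph{Step 3: a refined bound.} Let $e\equiv V(X)^{-1}(Y-\rho(X))D$ on $X\in I$. By~\eqref{eq:detV} and~\eqref{eq:class}, $V^{-1}$ is bounded in $C^1(I)$, and the proof of Lemma~\ref{lem:proxy}(i) applies to $e$.

Expand $w(X^*)$ around $X$ in the identity $\E[w(X^*)(X^*-X)]=0$, and replace the powers of $X^*-X$ by their proxies. Do the same with $p(X^*)=\E[D|X,X^*]$. We obtain
\begin{gather}
\E\Big[\sum_{k=1}^Kk\,w^{(k-1)}(X)\,e_k\Big]=O(\delta),\label{eq:mA}\\
\E\Big[w(X)\Big\{D-p(X)-\sum_{k=1}^Kp^{(k)}(X)\,e_k\Big\}\Big]=O(\delta).\label{eq:mB}
\end{gather}
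The same relations hold under $\tilde P$ for $\tilde p$ and $\tilde e\equiv\tilde V(X)^{-1}(Y-\tilde\rho(X))D$. By the first observation, they also hold for $\tilde p$ and $\tilde e$ under $P$.

Let $v\equiv(\tilde\rho-\rho)/\rho'$. On $X\in I$,
\begin{align}
\E[e-\tilde e\,|\,X,X^*]&=(V^{-1}-\tilde V^{-1})(X)\,U(X,X^*)+(\tilde\rho-\rho)(X)\,\tilde V(X)^{-1}p(X^*)\notag\\
&=v(X)\,\iota_1+O\big(\Delta(|\eps|+\Delta)\big).\label{eq:ediff}
\end{align}
Here we used $\tilde V^{-1}-V^{-1}=O(\Delta)$, the bounds $U(X,X^*)=O(|\eps|)$ and $p(X^*)-p(X)=O(|\eps|)$, and~\eqref{eq:detV}.

Put $\eta\equiv\delta+\Delta(\tau+\Delta)$. Subtract the two versions of~\eqref{eq:mA}, do the same with~\eqref{eq:mB}, and use~\eqref{eq:ediff} together with $\E[e|X,X^*]=O(|\eps|)$. The result is
\[
\E[(wv)(X)]=O(\eta),\qquad\E\big[\big(w\,(\tilde p-p-\tilde p'v)\big)(X)\big]=O(\eta).
\]
The first relation, with $w\tilde p'$ in place of $w$, removes the term $\tilde p'v$ from the second. Now apply~\eqref{eq:switch}, replacing $w$ by $w\rho'/f$ in the first relation and by $w/f$ in the second. This gives $N\le C\eta$.

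\emph{Step 4: conclusion.} Steps 1--3 imply $N\le C\delta+C\kappa^\beta N^\beta$. Hence either $N\le C\delta$ or $N\le C\kappa^{\beta/(1-\beta)}$. Since $m\ge2(K+1)^2$,
\[
\frac\beta{1-\beta}=\frac{m-K}{2K+1}\ge K+1 .
\]
Thus $N\le C\delta$ in both cases. The uniform bound follows from~\eqref{eq:interp}. \hfill Q.E.D.

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:multi} and Corollary~\ref{cor}}

\subsection{Auxiliary Lemma}

\textbf{Notation.} Let $I\subset\R^d$, $d\ge1$, be a compact box on which $X^*$ has a positive $C^\infty$ density $f$. Let $\Gamma(\cdot|t)$ be the distribution of $S$ given $X^*=t$. We consider operators given by finite sums of the form
\begin{equation}\label{eq:Q}
Q_\tau\phi(t)=\sum_la_l(t,\tau)\big\{\phi(\Phi_l(t,\tau))-\phi(t)\big\}.
\end{equation}
Here $a_l$ and $\Phi_l$ are $C^\infty$ in $(t,\tau)$ for $\tau$ near zero. Each $\Phi_l(\cdot,\tau)$ is a diffeomorphism of $\R^d$, with $\Phi_l(t,0)=t$. The functions $a_l(\cdot,\tau)$ vanish outside a fixed compact subset of the interior of $I$. Finally, for an integer $\nu\ge2$ and a differential operator $\mathcal Q$,
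\begin{equation}\label{eq:Qlim}
Q_\tau\phi=\tau^\nu\mathcal Q\phi+O(\tau^{\nu+1})\quad\text{for every }\phi\in C^\infty(I).
\end{equation}

\begin{lemma}\label{lem:equiv}
Let Assumptions NCME and OV(i) hold. Suppose that either Assumption OV(ii) holds or all $a_l\ge0$. There is $\alpha>0$ such that, for all small $\tau$, there exist a $C^{m+1}$ diffeomorphism $\mu$ of $\R^d$ and variables $(\tilde X^*,\tilde X,\tilde S)$ with the following properties.
\begin{enumerate}[(a)]
\item They satisfy Assumption NCME, and $(\tilde X,\tilde S)$ is distributed as $(X,S)$.
\item The distribution of $\tilde S$ given $\tilde X^*=\mu(t)$ is $\tilde\Gamma(\cdot|t)$, where $\tilde\Gamma\equiv(1+\alpha Q_\tau)\Gamma$ and $Q_\tau$ acts on $t$. Under Assumption OV(ii), $\tilde\Gamma\le\frac43\Gamma$.
\item The map $\mu$ is the identity outside a compact subset of the interior of $I$, and $\norm{\mu-\mathrm{id}}_{C^{m+1}}=O(\tau^\nu)$. The density of $\tilde X^*$ tends to $f$ in $C^m(I)$. For all $q\ge1$, $\Vert\tilde X-\tilde X^*\Vert_{L^q}\le\frac32\norm\eps_{L^q}+O(\tau^\nu)$.
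\item For $\rho\in C^\infty(I)$, $\rho\circ\mu^{-1}=\rho+\tau^\nu\varrho+O(\tau^{\nu+1})$ uniformly. The function $\varrho$ is smooth, is supported in the interior of $I$, and does not depend on $\tau$. For every smooth $w$,
\[
\int w\varrho=-\alpha\int f(t)\,\mathcal Q\big[(\cdot-t)^\top\lambda(\cdot)\big](t)\,dt,\qquad\lambda\equiv w\nabla\rho/f .
\]
\end{enumerate}
All constants depend on the error distribution only through $B_0$.
\end{lemma}

\begin{proof}
The adjoint of $Q_\tau$ with respect to Lebesgue measure is
\[
Q_\tau^*\phi=\sum_l\Big\{\big((a_l\phi)\circ\Phi_l^{-1}\big)\,|\det\nabla\Phi_l^{-1}|-a_l\phi\Big\}.
\]
For small $\tau$, it is bounded on $C^{m+1}(I)$ uniformly in $\tau$, and $Q_\tau^*\phi$ is supported in a fixed compact subset of the interior of $I$.

\emph{Step 1: observational equivalence.} For a Borel set $\mathcal A$, let $F(t,\mathcal A)\equiv f(t)\pr(X\in\mathcal A|X^*=t)$. The maps $\Phi_l^{\pm1}$ move points of $I$ by $O(\tau)$. Applying Assumption OV(i) a bounded number of times along a segment, we find that
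\[
|\phi|\le F(\cdot,\mathcal A)\quad\text{implies}\quad|Q_\tau^*\phi|\le CF(\cdot,\mathcal A).
\]
Likewise, Assumption OV(ii) gives $|Q_\tau\Gamma|\le C\Gamma$. Choose $\alpha$ so that $\alpha C\le1/3$ in these bounds, $\alpha\sum_l|a_l|\le1$, and $\alpha Q_\tau^*$ has norm at most $1/2$ on $C^{m+1}(I)$.

Under either hypothesis of the lemma, $\tilde\Gamma$ is then nonnegative. It has total mass one because $Q_\tau1=0$. Define
\[
\tilde F(\cdot,\mathcal A)\equiv\sum_{j\ge0}(-\alpha Q_\tau^*)^jF(\cdot,\mathcal A).
\]
Term $j$ is a signed measure in $\mathcal A$, bounded in absolute value by $3^{-j}F$. Hence $\tilde F(t,\cdot)$ is a measure, $\frac12F\le\tilde F\le\frac32F$, and $(1+\alpha Q_\tau^*)\tilde F=F$.

Let $(T,\tilde X,\tilde S)$ have the law $\tilde F(t,dx)\tilde\Gamma(ds|t)\,dt$ for $t\in I$, and the law of $(X^*,X,S)$ for $t\notin I$. For all measurable $\mathcal A$ and $\mathcal B$,
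\[
\int_I\tilde F(t,\mathcal A)\,\tilde\Gamma(\mathcal B|t)\,dt=\int_I\big((1+\alpha Q_\tau^*)\tilde F\big)(t,\mathcal A)\,\Gamma(\mathcal B|t)\,dt=\int_IF(t,\mathcal A)\,\Gamma(\mathcal B|t)\,dt .
\]
So this is a probability law, and $(\tilde X,\tilde S)$ is distributed as $(X,S)$. By construction, $\tilde X$ and $\tilde S$ are independent given $T$.

\emph{Step 2: restoring the zero mean.} The measure $F(t,\cdot)$ has mass $f(t)$ and first moment $tf(t)$. By dominated convergence, the mass and first moment of $\tilde F(t,\cdot)$ are
\[
f_0=(1+\alpha Q_\tau^*)^{-1}f,\qquad f_1=(1+\alpha Q_\tau^*)^{-1}(tf).
\]
They do not depend on the error distribution.

For smooth $\phi$, the function $Q_\tau^*\phi(t)$ is smooth in $(t,\tau)$. Integrating it against test functions and using~\eqref{eq:Qlim}, we see that its Taylor expansion in $\tau$ begins with $\tau^\nu\mathcal Q^*\phi$, where $\mathcal Q^*$ is the formal adjoint. Thus $Q_\tau^*\phi=\tau^\nu\phi_\tau$, with $\phi_\tau(t)$ smooth in $(t,\tau)$. Since $Q_0^*=0$, it follows that $(Q_\tau^*)^2\phi=O(\tau^{\nu+1})$ in $C^{m+1}(I)$. In that norm,
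\begin{align*}
(1+\alpha Q_\tau^*)^{-1}\phi&=\phi-\alpha Q_\tau^*\phi+\alpha^2(1+\alpha Q_\tau^*)^{-1}(Q_\tau^*)^2\phi\\
&=\phi-\alpha\tau^\nu\mathcal Q^*\phi+O(\tau^{\nu+1}).
\end{align*}
Let $\mu(t)\equiv\E[\tilde X|T=t]$. It equals $f_1/f_0$ on $I$, so in $C^{m+1}(I)$,
\begin{equation}\label{eq:mu}
\mu(t)=t-\alpha\tau^\nu\xi(t)+O(\tau^{\nu+1}),\qquad\xi\equiv\frac{\mathcal Q^*(tf)-t\,\mathcal Q^*f}{f}.
\end{equation}
Outside a compact subset of the interior of $I$, $\mu$ is the identity. For small $\tau$ it is therefore a diffeomorphism that preserves $I$.

Set $\tilde X^*\equiv\mu(T)$. Conditioning on $\tilde X^*$ is the same as conditioning on $T$, which proves (a) and (b). The density of $\tilde X^*$ on $I$ is $(f_0/\det\nabla\mu)\circ\mu^{-1}$. Together with~\eqref{eq:mu} and $\tilde F\le\frac32F$, this proves (c).

By~\eqref{eq:mu}, the expansion in (d) holds with $\varrho=\alpha\,\xi^\top\nabla\rho$. Finally,
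\[
\int w\varrho=\alpha\int\lambda^\top\{\mathcal Q^*(tf)-t\,\mathcal Q^*f\}=\alpha\int f\,\{t^\top\mathcal Q\lambda-\mathcal Q(t^\top\lambda)\},
\]
which is the stated formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\mathsf D_\tau\phi(t)\equiv(\phi(t+\tau)-\phi(t))/\tau$. For smooth $\phi$,
\[
\mathsf D_\tau^j\phi(t)=\int_{[0,1]^j}\phi^{(j)}\big(t+\tau(y_1+\dots+y_j)\big)\,dy
\]
is smooth in $(t,\tau)$, including at $\tau=0$. For $t$ near the support of $w$, define $b_1,\dots,b_K$ by the $K$ equations
\begin{equation}\label{eq:b}
\sum_{j=1}^Kb_j(t,\tau)\,\mathsf D_\tau^j[U(t,\cdot)](t)=\mathsf D_\tau^{K+1}[U(t,\cdot)](t).
\end{equation}
At $\tau=0$ the matrix of this system is $V(t)$. Hence the $b_j$ exist and are smooth for small $\tau$.

Let $\lambda\equiv w\rho'/f$ and
\[
\chi\equiv(K+1)\lambda^{(K)}-\sum_{j=1}^Kj\,b_j(\cdot,0)\,\lambda^{(j-1)} .
\]
The function $\chi$ is smooth and vanishes outside the support of $w$. It is not identically zero. Otherwise $\lambda$ would be a nonzero solution of a homogeneous linear differential equation that vanishes on an open set, contradicting uniqueness. (The coefficients $b_j(\cdot,0)$ are defined and continuous on all of $I$.)

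Define
\[
Q_\tau\phi(t)\equiv\chi(t)\,\tau^{K+1}\Big\{\mathsf D_\tau^{K+1}\phi(t)-\sum_{j=1}^Kb_j(t,\tau)\,\mathsf D_\tau^j\phi(t)\Big\}.
\]
This has the form~\eqref{eq:Q} with $\Phi_l(t,\tau)=t+l\tau$, $l=1,\dots,K+1$. It satisfies~\eqref{eq:Qlim} with $\nu=K+1$ and $\mathcal Q=\chi\{\partial^{K+1}-\sum_jb_j(\cdot,0)\partial^j\}$. Let $\tilde P$ be the structure given by Lemma~\ref{lem:equiv}.

By~\eqref{eq:b}, the mean of $(Y-\rho(t))D$ under $\tilde\Gamma(\cdot|t)$ is
\[
U(t,t)+\alpha Q_\tau[U(t,\cdot)](t)=0 .
\]
So $\tilde P$ satisfies~\eqref{eq:NP} exactly, with $\tilde\rho=\rho\circ\mu^{-1}$ and $\tilde p=(p+\alpha Q_\tau p)\circ\mu^{-1}$.

These functions and $\tilde f$ are unchanged outside a compact subset of the interior of $I$, and they converge to $(\rho,p,f)$ in $C^m(I)$. Conditional second moments grow by a factor of at most $4/3$. Also, $\norm{\tilde\eps}_{L^{K+1}}\le3\tau/4+O(\tau^2)$. Hence $\tilde P\in\mathcal M(\tau,B)$ for small $\tau$.

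Finally, $\mathcal Q[(\cdot-t)\lambda](t)=\chi(t)^2$ by Leibniz's rule. Lemma~\ref{lem:equiv}(d) gives
\[
\int w(\tilde\rho-\rho)=-\alpha\,\tau^{K+1}\int f\chi^2+O(\tau^{K+2}),
\]
and $\int f\chi^2>0$. \hfill Q.E.D.

\subsection{Proof of Corollary~\ref{cor}}

\emph{Upper bound in (i).} Let $P_n$ be the empirical distribution. By~\eqref{eq:FTC} and a variance bound for each $y$, $\E_P\dist(P_n,P)\le Cn^{-1/2}$. The unit ball of $C^1(I)$ is totally bounded in the supremum norm, so $\mathcal M(\tau,B)$ is totally bounded under $\dist$. Let $\hat P$ be the element of a finite $n^{-1/2}$-net of $\mathcal M(\tau,B)$ that is closest to $P_n$. Then $\E_P\dist(\hat P,P)\le Cn^{-1/2}$. By Theorem~\ref{thm:upper}, $\hat L\equiv\int w\hat\rho$ attains the rate.

\emph{Lower bound in (i).} Let $X^*$ be uniform on $I^+$, and let $\pr(Z=z|X^*=t)$ be proportional to $e^{zt}$ for $z=1,\dots,K$. Let $Y$ be binary, with a nonconstant affine $\rho$ taking values in $[1/4,3/4]$. Let $\eps$ be an independent Laplace variable with $\norm\eps_{L^{K+1}}=\tau/2$.

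The Wronskian of distinct exponentials never vanishes, so Theorem~\ref{thm:lower} applies for large $B$. Every estimator has risk at least $c\tau^{K+1}/2$ at one of the two equivalent structures. Next, replace $\rho$ by $\rho+cn^{-1/2}w$ with a small $c$. The structure stays in $\mathcal M(\tau,B)$, and the Kullback--Leibler divergence between the two samples is bounded. Le Cam's two-point argument gives a lower bound of order $n^{-1/2}$.

\emph{Part (ii).} Assumption MME is an upper bound, so we may decrease $\tau_n$ until $n^{1/2}\tau_n^{K+2}\to0$, while keeping $n^{1/2}\tau_n^{K+1}\to\infty$. Use the design above, with $m$ as in Assumption A.1. The proof of Theorem~\ref{thm:lower} gives an equivalent structure $\tilde P$ with $\tilde\rho=\rho+\tau_n^{K+1}\varrho+O(\tau_n^{K+2})$ and $\varrho\ne0$.

Consider the model $\rho(x,\theta)=\rho(x)+\theta\varrho(x)$ with $g=(y-\rho(x,\theta))\varrho(x)$. The first sequence is the original structure, in which $\theta_0=0$. The second is $\tilde P$ with the success probability of $Y$ changed from $\tilde\rho$ to $\rho(\cdot,\tau_n^{K+1})$, so that $\theta_0=\tau_n^{K+1}$. By Section~\ref{sec:ID}, both satisfy the listed assumptions for large $n$ and a suitable $B$.

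The divergence between the observed samples is $O(n\tau_n^{2K+4})$, which tends to zero. The parameters differ by $\tau_n^{K+1}$, which is of larger order than $n^{-1/2}$. Hence no estimator is $\sqrt n$-consistent along both sequences. \hfill Q.E.D.

\subsection{Proof of Theorem~\ref{thm:multi}}

Let $\chi$ be a smooth cutoff with $\chi(x_0)=1$, supported in the interior of $I$ where $\nabla\rho\ne0$. Define the vector field
\[
v\equiv\chi\cdot\Big(v_0-\frac{v_0^\top\nabla\rho}{\norm{\nabla\rho}^2}\nabla\rho\Big).
\]
Then $v^\top\nabla\rho=0$, so the flow $\Phi_\sigma$ of $v$ preserves $\rho$. Let
\[
Q_\tau\phi\equiv\phi\circ\Phi_\tau+\phi\circ\Phi_{-\tau}-2\phi .
\]
This has the form~\eqref{eq:Q}, with $a_1=a_2$ a nonnegative cutoff equal to one on the support of $v$. It satisfies~\eqref{eq:Qlim} with $\nu=2$ and $\mathcal Q\phi(t)=\partial_\sigma^2\phi(\Phi_\sigma t)|_{\sigma=0}$.

Apply Lemma~\ref{lem:equiv}. The distribution $\tilde\Gamma(\cdot|t)$ is a mixture of distributions $\Gamma(\cdot|t')$ with $\rho(t')=\rho(t)$. Under each of them, $Y-\rho(t)$ has mean zero given $Z$, and so the same is true under the mixture. The exclusion restriction therefore holds with $\tilde\rho=\rho\circ\mu^{-1}$.

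It remains to compute $\varrho$. Let $y(\sigma)\equiv\Phi_\sigma t$ and $\ell(\sigma)\equiv\lambda(y(\sigma))$, and let dots denote derivatives in $\sigma$. Since $\lambda$ is parallel to $\nabla\rho$, we have $\dot y^\top\ell=0$ for all $\sigma$. Hence $\ddot y^\top\ell=-\dot y^\top\dot\ell$. At $\sigma=0$,
\[
\mathcal Q\big[(\cdot-t)^\top\lambda\big](t)=\ddot y^\top\ell+2\dot y^\top\dot\ell=\dot y^\top\dot\ell=\frac{w(t)}{f(t)}\,v(t)^\top\nabla^2\rho(t)\,v(t).
\]
As $w$ is arbitrary, Lemma~\ref{lem:equiv}(d) gives $\varrho=-\alpha\,v^\top\nabla^2\rho\,v$. This is nonzero at $x_0$, because $v(x_0)=v_0$. The remaining claims follow from Lemma~\ref{lem:equiv}(c). \hfill Q.E.D.

\end{document}
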